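# A short proof of the shifted unstable $\mathbb A^1$-connectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouis and Kundu proved that, over a qcqs scheme of valuative dimension $d$, motivic localisation lowers connectivity by at most $d$. We give a short proof that uses neither a presentation lemma nor the homotopy-dimension theorems of Clausen–Mathew. The only geometric construction is the curve $t\mapsto(t,t^N,t^{N^2},\dots)$.

## 1. Introduction

Let $S$ be a quasi-compact quasi-separated (qcqs) scheme, and let $\mathrm{Sm}_S$ be the category of finitely presented smooth $S$-schemes. *Sheaf* means Nisnevich sheaf of spaces. We write $\mathbf S^i$ for the topological $i$-sphere, and call a map *null* if it is homotopic to a constant map.

A space $K$ is *$n$-connective* if every map $\mathbf S^i\to K$ with $0\le i<n$ is null. A sheaf $E$ is *$n$-connective* if every map $\mathbf S^i\to E(X)$ with $0\le i<n$ and $X\in \mathrm{Sm}_S$ becomes null on a Nisnevich cover of $X$. Equivalently, its homotopy sheaves in degrees $<n$ vanish at every local base point, as in [BK1, Definition 3.1].

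**Theorem** (Bouis–Kundu [BK1, Theorem 1.2]). *Let $S$ be a qcqs scheme of valuative dimension $d$, and let $n\ge0$. If $E$ is an $n$-connective sheaf on $\mathrm{Sm}_S$, then $L_{\mathrm{mot}}E$ is $(n-d)$-connective.*

One often also requires connective sheaves to have nonempty stalks. The theorem with that convention follows, because there is a map $E\to L_{\mathrm{mot}}E$.

### Previous work

Over a perfect field the theorem is due to Morel [Mo2]. More direct proofs over fields were given by Asok [As] and Ayoub [Ay2]. Ayoub [Ay1] showed that a shift is necessary over general bases. The stable version was proved by Morel over fields [Mo1], and over increasingly general noetherian bases by Schmidt–Strunk [SS], Deshmukh–Hogadi–Kulkarni–Yadav [DHKY] and Druzhinin [Dr].

The only proof of the full theorem that I know is that of [BK1]. Following Ayoub, it has two steps.

1. Show that $(L_{\mathrm{mot}}E)(X)$ is $(n-\dim_vX)$-connective. For this, [BK1] adapts the proofs of Clausen–Mathew [CM, Theorems 3.14 and 3.30] to valuative dimension.
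2. Pass from generic points of the fibres of $X\to S$ to all points. For this, [BK1] uses a presentation lemma over a general base. That lemma is deduced in [BK2] from Gabber's lemma over infinite fields [Ga] and its extension to finite fields by Hogadi–Kulkarni [HK].

### What is new

Only the proof is new. We keep the two-step plan and remove the outside input from each step.

* In step 1 we keep track of sections instead of stalks. It then suffices to glue two null-homotopies across one Nisnevich square, which takes one Zariski localisation (Lemma 2).
* In step 2 we do not present $X$ as a family of curves. After base change to its own henselisation, $X$ has a section, and one explicit curve through that section suffices (Lemma 4). The argument is the same for all residue fields, finite and imperfect ones included.

Several ideas are borrowed. The treatment of the singular construction in Proposition 3 is that of [Ay2] and [BK1]. Lemma 2 is a variant of the usual induction bounding Nisnevich cohomological dimension; compare [CM]. Base change to acquire a section is Quillen's trick [Qu, §7]. The curve is Kronecker's substitution, familiar from Nagata's proof of Noether normalisation. The use of henselian finiteness and Nakayama's lemma to produce a Nisnevich square appears in [Dr, §2], after the construction of a fibration in curves and of a coordinate adapted to the residue field. We need neither construction.

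No result of [BK1], [BK2] or [CM] is used, nor is the theorem over a field.

## 2. Standard facts

Call an $S$-scheme *pro-smooth* if it is a cofiltered limit of objects of $\mathrm{Sm}_S$ along affine maps. Finitely presented smooth schemes over a pro-smooth scheme are pro-smooth. So are localisations of affine pro-smooth schemes, and henselisations of smooth schemes at points.

As usual, we extend presheaves to pro-smooth schemes by left Kan extension, so that $F(\lim X_\lambda)=\operatorname{colim}F(X_\lambda)$. Finitely presented data descend to a finite stage, so the extension preserves $\mathbb A^1$-invariance and the excision property in (F1).

A *Nisnevich square* $(U,V)$ over $X$ consists of a quasi-compact open $U\subset X$ and a finitely presented étale map $V\to X$ that is an isomorphism over $X\setminus U$.

**(F1) Nisnevich descent** [BH, Appendix A]. A presheaf $F$ is a sheaf if and only if $F(\emptyset)\simeq *$ and
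$$F(X)\simeq F(U)\times_{F(U\times_XV)}F(V)$$
for every Nisnevich square. Every Nisnevich cover of a qcqs scheme has a finite subcover, which we regard as a single map $p\colon V\to X$. For such a map there are opens $\emptyset=U_0\subset\dots\subset U_m=X$ and affine opens $V_j\subset V$ such that $(U_{j-1},V_j)$ is a Nisnevich square over $U_j$.

The last assertion restates the existence of a splitting sequence [EHIK, Lemma 2.1.2]: a finite chain of quasi-compact opens such that $p$ has a section over each successive difference $Z=U'\setminus U$. The image of the section is open in $p^{-1}(Z)$. Cover it by finitely many affine opens of $p^{-1}(U')$ that meet $p^{-1}(Z)$ only in that image, and add their images to $U$ one at a time.

**(F2) Motivic localisation** [MV, §2.3]. Put $(\operatorname{Sing}F)(X)=|F(X\times\Delta^\bullet)|$, where $\Delta^m\cong\mathbb A^m$. Then $L_{\mathrm{mot}}E$ is the objectwise colimit of
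$$E\to\operatorname{Sing}E\to L_{\mathrm{Nis}}\operatorname{Sing}E\to\operatorname{Sing}L_{\mathrm{Nis}}\operatorname{Sing}E\to\cdots.$$
Indeed, each arrow is a motivic equivalence. The terms are alternately sheaves and $\mathbb A^1$-invariant, and both properties pass to filtered colimits.

**(F3) Realisations.** If $K_\bullet$ is a simplicial space and each $K_m$ is $(\ell-m)$-connective, then $|K_\bullet|$ is $\ell$-connective. Either all $K_m$ are empty, or none is and this is [ERW, Lemma 2.4] applied to $K_\bullet\to *$.

**(F4) Henselian rings** [St, Tag 04GJ]. Let $D$ be an affine scheme of finite type over a henselian local scheme $T$, and let $c$ be an isolated point of its closed fibre. Then $\operatorname{Spec}\mathcal O_{D,c}$ is open and closed in $D$, and finite over $T$.

Finally, the *valuative dimension* $\dim_vX$ is the supremum of the ranks of the valuation rings $A$ of residue fields $\kappa(x)$, $x\in X$, that are *centred on $X$*. This means that $\operatorname{Spec}\kappa(x)\to X$ extends to $\operatorname{Spec}A$; see [EHIK, §2.3]. We put $\dim_v\emptyset=-\infty$. We need two well-known properties.

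**Lemma 1.** *Let $f\colon W\to X$ be a morphism of schemes.*

*(a) If all residue field extensions of $f$ have transcendence degree $\le r$, then $\dim_vW\le\dim_vX+r$.*

*(b) If they are all trivial and $f(W)$ contains no closed point of $X$, then $\dim_vW\le\dim_vX-1$.*

*Proof.* Let $A$ be a valuation ring of $\kappa(w)$ centred on $W$.

(a) The valuation ring $A\cap\kappa(f(w))$ is centred on $X$. Restricting a valuation to a subfield lowers its rank by at most the transcendence degree [Bo, VI, §10.3, Corollary 2].

(b) Let $z\in X$ be the image of the closed point of $\operatorname{Spec}A$, and let $z'\ne z$ be a specialisation of $z$. The image of $\mathcal O_{X,z'}$ in the residue field of $A$ is a local domain that is not a field. It is therefore dominated by a nontrivial valuation ring of that residue field. The preimage of the latter in $A$ is a valuation ring of $\kappa(w)=\kappa(f(w))$, centred on $X$, of rank at least $\operatorname{rank}A+1$. ∎

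## 3. Gluing null-homotopies

Fix $n$. Call a presheaf $F$ *good* if $F(X)$ is $(n-\dim_vX)$-connective for every pro-smooth $X$.

**Lemma 2.** *Let $F$ be a sheaf. Suppose that every map $\mathbf S^i\to F(X)$, with $X$ pro-smooth and $0\le i<n-\dim_vX$, becomes null on a Nisnevich cover of $X$. Then $F$ is good.*

*Proof.* We show by induction on $e\ge-1$ that $F(X)$ is $(n-e)$-connective whenever $\dim_vX\le e$. If $e=-1$, then $X$ is empty and $F(X)$ is contractible.

Let $e\ge0$, and let $\alpha\colon\mathbf S^i\to F(X)$ with $0\le i<n-e$. Apply (F1) to a cover on which $\alpha$ is null, and argue along the resulting chain of opens. This reduces us to the case where $\alpha$ is null on both members of a Nisnevich square $(U,V)$ over $X$, with $V=\operatorname{Spec}B$ affine.

Choose null-homotopies on $U$ and on $V$, that is, extensions of $\alpha$ to the $(i+1)$-disc. Over $U\times_XV$ the two discs form a map
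$$\beta\colon\mathbf S^{i+1}\to F(U\times_XV).$$
If $\beta$ is null, then the two extensions are homotopic relative to $\mathbf S^i$ over $U\times_XV$. By (F1) they then glue to a null-homotopy on $X$. So it suffices to make $\beta$ null by shrinking $V$.

Let $I\subset B$ be an ideal defining the complement of $U\times_XV$ in $V$. For each $g\in1+I$, the pair $(U,\operatorname{Spec}B[1/g])$ is again a Nisnevich square over $X$. Put
$$V'=\operatorname{Spec}\,(1+I)^{-1}B,\qquad W=U\times_XV'=\lim_{g\in1+I}\,U\times_X\operatorname{Spec}B[1/g].$$
Every maximal ideal of $(1+I)^{-1}B$ contains $I$, so $W$ contains no closed point of $V'$. Lemma 1 gives
$$\dim_vW\le\dim_vV'-1\le e-1.$$
Since $i+1<n-(e-1)$, the induction hypothesis shows that $\beta$ is null on $W$. Hence it is null on $U\times_X\operatorname{Spec}B[1/g]$ for some $g\in 1+I$. ∎

**Proposition 3.** *If $E$ is an $n$-connective sheaf, then $L_{\mathrm{mot}}E$ is good. If $n\ge1$, it is also $1$-connective.*

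*Proof.* The sheaf $E$ is good by Lemma 2. Filtered colimits of good presheaves are good. By (F2), it remains to check that $\operatorname{Sing}F$ and $L_{\mathrm{Nis}}F$ are good whenever $F$ is.

By Lemma 1(a), $F(X\times\Delta^m)$ is $(n-\dim_vX-m)$-connective. So $\operatorname{Sing}F$ is good by (F3).

Sheafification commutes with finite limits. Hence a map $\mathbf S^i\to(L_{\mathrm{Nis}}F)(X)$ lifts, up to homotopy, to $F(V)$ for some Nisnevich cover $V\to X$. As $\dim_vV\le\dim_vX$, the lift is null if $i<n-\dim_vX$. So $L_{\mathrm{Nis}}F$ is good by Lemma 2.

For the last assertion, each arrow in (F2) is locally surjective on $\pi_0$. If any two sections of $E$ are locally homotopic, the same therefore holds for $L_{\mathrm{mot}}E$. ∎

## 4. Moving a section along a curve

For two points of a space, $a\simeq b$ means that they lie in the same component.

**Lemma 4.** *Let $T=\operatorname{Spec}R$ be henselian local with residue field $k$. Let $G$ be an $\mathbb A^1$-invariant sheaf on $\mathrm{Sm}_T$ with a base point $*\in G(T)$. Let $Y\in\mathrm{Sm}_T$ have a section $\sigma$, and let $U\subset Y$ be a quasi-compact open such that $U_k$ is dense in $Y_k$. If $a\in G(Y)$ satisfies $a|_U\simeq *$, then $\sigma^*a\simeq *$.*

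*Proof.* Let $y$ be the image under $\sigma$ of the closed point of $T$. Every open neighbourhood of $y$ contains $\sigma(T)$. So we may assume that $y\notin U$, that $Y$ is affine, and that there is an étale map $\phi\colon Y\to\mathbb A^r_T$. After a translation, $\phi\sigma=0$. Give $Z=Y\setminus U$ the structure of a finitely presented closed subscheme.

*The curve.* Since $\dim Z_k<r$, some nonzero polynomial $f\in k[x_1,\dots,x_r]$ vanishes on $\phi(Z_k)$. Choose $N>\deg f$, and let
$$\gamma\colon\mathbb A^1_T\to\mathbb A^r_T,\qquad t\mapsto(t,t^N,\dots,t^{N^{r-1}}).$$
By uniqueness of base-$N$ expansions, distinct monomials of $f$ become distinct powers of $t$. Hence $f(\gamma(t))\neq0$ in $k[t]$.

Let $q\colon C\to\mathbb A^1_T$ be the base change of $\phi$ along $\gamma$. It is étale, and $\tau=(0,\sigma)\colon T\to C$ lifts the zero section. Let $c$ be the image under $\tau$ of the closed point, and let $D\subset C$ be the preimage of $Z$. Then $c\in D$. The fibre $D_k$ is finite, because it lies over the roots of $f(\gamma(t))$.

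*The square.* By (F4), $D_0=\operatorname{Spec}\mathcal O_{D,c}$ is open and closed in $D$, and finite over $T$. Since $q$ is étale and $c$ is a $k$-rational point over $0$, the ring $\mathcal O_{C_k,c}$ is a discrete valuation ring with uniformiser $t$ and residue field $k$. Its artinian quotient $\mathcal O(D_0)\otimes_Rk$ is therefore $k[t]/(t^m)$ for some $m$.

By Nakayama's lemma, $R[t]\to\mathcal O(D_0)$ is surjective. Thus $q$ maps $D_0$ isomorphically onto a finitely presented closed subscheme $Z_0\subset\mathbb A^1_T$, whose closed fibre is supported at $0$.

Now $D_0$ is open in $D$. It is also open in $q^{-1}(Z_0)$, being a section of the étale map $q^{-1}(Z_0)\to Z_0$. Every open neighbourhood of $c$ contains the local schemes $D_0$ and $\tau(T)$. After replacing $C$ by a small affine neighbourhood of $c$, we therefore have
$$D=D_0=q^{-1}(Z_0).$$
So $(\mathbb A^1_T\setminus Z_0,\,C)$ is a Nisnevich square over $\mathbb A^1_T$.

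*The homotopy.* The scheme $C\setminus D$ maps to $U$, so $a|_{C\setminus D}\simeq *$. By (F1), $a|_C$ and the base point on $\mathbb A^1_T\setminus Z_0$ glue to a point $h\in G(\mathbb A^1_T)$.

The zero section is $q\tau$, so $h|_{t=0}\simeq\sigma^*a$. The section $t=1$ misses $Z_0$ over the closed point of $T$, hence everywhere, since $T$ is local. So $h|_{t=1}\simeq *$. By $\mathbb A^1$-invariance, $h|_{t=0}\simeq h|_{t=1}$. ∎

## 5. Proof of the theorem

Put $F=L_{\mathrm{mot}}E$. Let $X\in\mathrm{Sm}_S$, and let $\alpha\colon\mathbf S^i\to F(X)$ with $0\le i<n-d$. In particular $n\ge1$. Let $x\in X$ lie over $s\in S$, and put $T=\operatorname{Spec}\mathcal O^h_{X,x}$. It suffices to show that $\alpha|_T$ is null, since $\alpha$ is then null on a Nisnevich neighbourhood of the arbitrary point $x$.

Shrink $X$ around $x$ so that it has constant relative dimension $r$ and the smooth fibre $X_s$ is irreducible. Let $\eta$ be the generic point of $X_s$, and choose a chain of proper specialisations $\eta=x_0\rightsquigarrow\dots\rightsquigarrow x_r$ in $X_s$. Apply Lemma 1(b) to each map $\operatorname{Spec}\mathcal O_{X,x_j}\to\operatorname{Spec}\mathcal O_{X,x_{j+1}}$, and Lemma 1(a) to $\operatorname{Spec}\mathcal O_{X,x_r}\to S$. This gives
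$$\dim_v\mathcal O_{X,\eta}\le\dim_v\mathcal O_{X,x_r}-r\le d.$$
By Proposition 3, $\alpha$ is null on $\operatorname{Spec}\mathcal O_{X,\eta}$, hence on a quasi-compact open $U\subset X$ containing $\eta$. Let $b\in F(X)$ be the value of $\alpha$ at the base point of $\mathbf S^i$. Then $\alpha|_U$ is homotopic to the constant map at $b|_U$.

The point $b$ has two pullbacks to $X\times_ST$, one through each factor. As $F$ is $1$-connective, they become homotopic on some Nisnevich cover $Y\to X\times_ST$. As $T$ is henselian, the diagonal section $T\to X\times_ST$ lifts to a section $\sigma\colon T\to Y$. The closed fibre of $Y\to T$ is flat over $X_s$, so its generic points lie over $\eta$. Hence the preimage $U_Y\subset Y$ of $U$ under the first projection is dense in that fibre.

Apply Lemma 4 to the $\mathbb A^1$-invariant sheaf $G=\operatorname{Map}(\mathbf S^i,F(-))$ on $\mathrm{Sm}_T$. Take for $*$ the constant map at $b|_T$, and for $a$ the pullback of $\alpha$ to $Y$ through the first projection. By the choices of $U$ and $Y$, we have $a|_{U_Y}\simeq *$. Therefore $\alpha|_T=\sigma^*a$ is null. ∎
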